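# Preparation of the 1/2-Laughlin state by resonant pair hopping

Claude

*Autonomous unpublished manuscript*

## Abstract

Four bosons in a rotating trap are known to reach the 1/2-Laughlin state in 605 trapping periods, with fidelity 0.99, along an adiabatic ramp at coupling $g=1$. We ask how short this time can be in the same lowest-Landau-level model if the scalar potential is unrestricted. We give an explicit sequence of pair-hopping rotations, driven by the contact interaction, whose fidelity exceeds 0.997. It takes 20.6 periods at constant $g=1$, and 8.2 periods if the sign of $g$ can be reversed. Modulating $g$ in a static anharmonic trap takes 24.4 periods. No protocol with $|g|\le1$ reaches fidelity 0.99 in less than 2/3 of a period. For arbitrary atom number $N$, we show that a time $O(N\log^2N)$ suffices at constant $g$, without any assumption on energy gaps. All results are analytic. They require potentials that are strong on the scale of the interaction.

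## I. Introduction

Laughlin states [1] are a central target of quantum simulation with cold atoms. Experiments have so far produced fractional quantum Hall states of two or three atoms [2–4]. One obstacle to going further is the preparation time, which competes with heating and loss.

For four bosons in a rotating trap, Popp, Paredes and Cirac proposed an adiabatic ramp of rotation frequency and ellipticity that lasts 6450 trapping periods [5]. Andrade, Kasper, Lewenstein, Weitenberg and Graß shortened it to 605 periods, and named nonadiabatic schemes and a time-dependent coupling as open directions [6]. Resonant stirring pulses have also been studied [7].

Shorter times have been found with internal states. Pumping atoms from a reservoir condensate takes 95 periods [8]. Optimized Raman ramps in a four-component gas need less than $17/g$ periods [9], and the authors of that work asked how the minimal time behaves for more atoms. All these times were obtained numerically.

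Here we keep one atomic component, a fixed atom number, and the interaction of Ref. [6], but we replace the quadrupolar deformation by a general potential. The interaction is then the only resource that costs time, as in time-optimal control with fast local operations [10]. Two ideas are used:

- **Four atoms.** The angular momentum is supplied at once, by placing all atoms in the orbital $m=3$. The correlations are then built by resonant collisions that move one pair of orbitals to another. Each step is a rotation among two or three Fock states, so the fidelity can be calculated by hand.
- **Many atoms.** The atoms are routed together to a location that encodes their Fock configuration. The resulting condensates are then merged in parallel.

Roncaglia, Rizzi and Dalibard have used a giant vortex as the start of an adiabatic path [11]. Pair-hopping circuits have been used for Laughlin-type states near the thin-torus limit [12]. Our tool for isolating a collision is average Hamiltonian theory [13].

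Section II defines the model, and Sec. III gives the four-atom protocol. Section IV contains the lower bound and the limitations. Section V treats arbitrary atom numbers, and Sec. VI concludes. The Appendix compares our times with earlier ones.

## II. Theoretical Model

We consider $N$ bosons in the lowest Landau level of a two-dimensional trap of frequency $\omega$. The orbitals are $\phi_m\propto z^me^{-|z|^2/2}/\sqrt{m!}$, with annihilation operators $a_m$. Time $\tau=\omega t/2\pi$ is counted in trapping periods. In the frame rotating at frequency $\omega$, the state obeys

$$
i\partial_\tau\psi=\Big[g(\tau)\,u+\sum_{j=1}^N\hat V_j(\tau)\Big]\psi,\qquad u=\sum_{j<k}P_{jk}. \tag{1}
$$

Here $\hat V$ is a real potential projected onto the lowest Landau level. The term $gu$ is the contact interaction $(\hbar^2g/M)\sum_{j<k}\delta(\mathbf r_j-\mathbf r_k)$ of Ref. [6], and $P_{jk}$ projects a pair onto relative angular momentum zero. In particular, $u$ is bounded. The protocol of Ref. [6] is the case in which $g=1$ and $V$ is a rotating quadrupole.

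For a pair of orbitals $X=mn$, we also write $X$ for the operator $a_ma_n$, or $a_m^2/\sqrt2$ if $m=n$. Then $u=\sum_{X,Y}P_{XY}X^\dagger Y$. The matrix element vanishes unless $X$ and $Y$ have the same angular momentum, in which case

$$
P_{XY}=\sqrt{p_Xp_Y},\qquad p_{mn}=\frac{2-\delta_{mn}}{2^{m+n}}\binom{m+n}{m}. \tag{2}
$$

The initial state is the condensate in $\phi_0$. The target is

$$
\Psi\propto\prod_{j<k}(z_j-z_k)^2\,e^{-\sum_j|z_j|^2/2},
$$

and the fidelity is $F=|\langle\Psi|\psi(T)\rangle|^2$.

We call a Hamiltonian *available* if its evolution over a time $\tau$ can be approximated arbitrarily well by Eq. (1), with bounded potentials, in a time arbitrarily close to $\tau$. Three facts determine what is available.

*a. One-body operations cost no time.* Projections of real, continuous, compactly supported potentials are norm dense in the compact Hermitian operators [14]. To see this, suppose they are not. The Hahn–Banach theorem then gives a nonzero trace-class operator $\rho$ with $\int V(\mathbf r)\rho(\mathbf r,\mathbf r)\,d^2r=0$ for all such $V$. But the kernel of $\rho$ is a Gaussian times a function analytic in $z$ and $\bar z'$. It is therefore determined by its diagonal, and $\rho=0$.

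Now let $W=e^{-iA}$, with $A$ Hermitian and of finite rank. Applying the potential $V/\tau_p$ for a time $\tau_p$ implements $W$ on every atom, with error at most $N\|A-\hat V\|+\tau_p\|u\|$. Both terms can be made arbitrarily small.

*b. Averages are available.* Interleave such pulses with short periods of free evolution. By the Trotter formula, every convex combination of the operators $W^\dagger uW$ is available at $g=1$. So is every norm limit of such combinations, and one-body terms can be added freely. If $g=\pm1$ is allowed, each term may carry either sign.

In particular, averaging over a common phase of finitely many orbitals cancels every collision that takes atoms out of their span. Atoms in that span remain there and interact through the restriction of $P$.

*c. Modes can be separated.* Any finite orthonormal set of modes can be mapped to orbitals $\phi_m$ centered at distant points. The matrix elements of $P$ are overlap integrals of four orbitals. Those involving different centers vanish in the limit of large separation, and the others are given by Eq. (2).

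Give each mode its own center. Since $p_{00}=1$ and $p_{mm}\to0$, averaging makes the Kerr Hamiltonian

$$
\sum_k\kappa_k\binom{n_k}{2},\qquad 0\le\kappa_k\le1, \tag{3}
$$

available at $g=1$, in any orthonormal basis of the modes.

## III. State preparation for four atoms

We show that $F>0.997$ is reached within the following times.

| Protocol | Coupling | Potential | Periods |
|---|---|---|---|
| A | $g=1$ | unrestricted | 20.6 |
| B | $g=\pm1$ | unrestricted | 8.2 |
| C | $g=\pm1$ | one pulse, then static and rotationally symmetric | 24.4 |

The three protocols implement the same sequence of rotations.

*a. The target state.* We label a Fock state by its four orbitals $m_1m_2m_3m_4$. Expanding the two Vandermonde determinants gives Heine's formula,

$$
\Psi\propto\det\big[b^\dagger_{i+j}\big]_{i,j=0}^{3}|0\rangle,\qquad b_m^\dagger=\sqrt{m!}\,a_m^\dagger .
$$

A monomial with coefficient $h$ in this determinant gives an amplitude proportional to $h\,(\prod_im_i!\prod_mn_m!)^{1/2}$. Dividing by $\sqrt{1152}$ yields Table I, whose squared amplitudes sum to 553.

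**Table I.** Amplitudes of $\sqrt{553}\,\Psi$.

| State | $h$ | Amplitude | State | $h$ | Amplitude |
|---|---|---|---|---|---|
| 6420 | 1 | $\sqrt{30}\approx5.48$ | 5421 | −2 | $-\sqrt{20}\approx-4.47$ |
| 6411 | −1 | $-\sqrt{30}\approx-5.48$ | 5331 | −2 | $-\sqrt{30}\approx-5.48$ |
| 6330 | −1 | $-\sqrt{45}\approx-6.71$ | 5322 | 2 | $\sqrt{20}\approx4.47$ |
| 6321 | 2 | $\sqrt{30}\approx5.48$ | 4440 | −1 | $-\sqrt{72}\approx-8.49$ |
| 6222 | −1 | $-\sqrt{30}\approx-5.48$ | 4431 | 2 | $\sqrt{24}\approx4.90$ |
| 5520 | −1 | $-\sqrt{50}\approx-7.07$ | 4422 | 1 | $\sqrt{8}\approx2.83$ |
| 5511 | 1 | $\sqrt{50}\approx7.07$ | 4332 | −3 | $-\sqrt{27}\approx-5.20$ |
| 5430 | 2 | $\sqrt{60}\approx7.75$ | 3333 | 1 | $\sqrt{27}\approx5.20$ |

*b. The rotations.* For two pairs with equal angular momentum and no common orbital, define the move

$$
R_{X\to Y}(\theta)=\exp\big[\theta(X^\dagger Y-Y^\dagger X)\big]. \tag{4}
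$$

It couples Fock states that differ by the replacement of $X$ with $Y$. On a block of two such states, with bosonic factor $f$, it acts on the amplitudes as

$$
(x,y)\mapsto(x\cos f\theta+y\sin f\theta,\ \ y\cos f\theta-x\sin f\theta). \tag{5}
$$

Two blocks of three states also occur, $(4422,4332,3333)$ and $(5511,5331,3333)$. Both have factors $2$ and $\sqrt6$. For amplitudes $(x,y,w)$ in such a block, put

$$
\xi=\frac{\sqrt6\,x+2w}{\sqrt{10}},\qquad \eta=\frac{\sqrt6\,w-2x}{\sqrt{10}}. \tag{6}
$$

Then $\xi$ is conserved, and $(y,\eta)$ transforms by Eq. (5) with $f=\sqrt{10}$.

Table II lists ten stages that carry $\Psi$ almost into the condensate $|3333\rangle$. Where a stage contains two moves, they involve disjoint orbitals and commute. Every block with a nonzero amplitude is shown.

**Table II.** Rotations applied to $\sqrt{553}\,\Psi$. Each entry gives a block, its factor $f$, and its amplitudes after the move. The values of $P_{XY}$ are rounded down.

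| Stage | Move | $\theta$ | $P_{XY}$ | Blocks and new amplitudes |
|---|---|---|---|---|
| 1 | 41→32 | 0.14 | 0.441 | (6411, 6321; √2): −4.30, 6.45. (5421, 5322; √2): −3.50, 5.26. (4431, 4332; 2): 3.27, −6.35. |
| 2 | 52→43 | 0.10 | 0.423 | (5520, 5430; √2): −5.91, 8.67. (5421, 4431; √2): −3.00, 3.73. (5322, 4332; 2): 3.89, −7.27. |
| 3 | 22→31 | 0.41 | 0.433 | (6222, 6321; √3): 0.05, 8.46. (5322, 5331; √2): 0.25, −6.72. (4422, 4431; 1): 4.08, 2.29. |
| 4 | 21→30 | 0.70 | 0.433 | (6321, 6330; √2): −0.97, −10.75. (5421, 5430; 1): 3.29, 8.56. |
| | 64→55 | 0.62 | 0.317 | (6420, 5520; 1): 1.03, −7.99. (6411, 5511; 1): 0.61, 8.25. |
| 5 | 63→54 | 0.50 | 0.401 | (6330, 5430; √2): −2.61, 13.49. (6321, 5421; 1): 0.73, 3.35. |
| | 20→11 | 0.50 | 0.500 | (6420, 6411; 1): 1.20, 0.04. (5520, 5511; 1): −3.06, 11.07. |
| 6 | 42→33 | 0.44 | 0.382 | (6420, 6330; 1): −0.03, −2.87. (5421, 5331; 1): 0.17, −7.51. (4422, 4332, 3333): 0.31, 0.13, 9.82. |
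| 7 | 63→54 | 0.15 | 0.401 | (6330, 5430; √2): 0.03, 13.79. (6321, 5421; 1): 0.75, 0.06. |
| 8 | 40→31 | 0.76 | 0.250 | (6420, 6321; 1): 0.49, 0.56. (5430, 5331; √2): −0.04, −15.70. (4440, 4431; √3): 0.08, 8.79. |
| 9 | 44→53 | 0.36 | 0.345 | (4440, 5430; √3): 0.04, −0.08. (4431, 5331; √2): 0.02, −17.99. (4422, 5322; 1): 0.38, 0.12. |
| | 20→11 | 0.27 | 0.500 | (6420, 6411; 1): 0.48, −0.09. (5520, 5511; 1): 0.00, 11.49. |
| 10 | 51→33 | 0.49 | 0.242 | (6510, 6330; 1): 0.01, 0.03. (5421, 4332; 1): 0.11, 0.09. (5511, 5331, 3333): 0.32, −0.04, 23.49. |

Each entry agrees to within 0.01 with the result of applying Eqs. (5) and (6) to the most recently printed amplitudes. A stage changes at most ten amplitudes, and rotations preserve the norm of earlier errors. Including the rounding in Table I, the accumulated error therefore has norm at most

$$
0.02+10\sqrt{10}\times0.01<0.34 .
$$

The squares of the final printed amplitudes, apart from that of $3333$, sum to $0.847<0.921^2$. If $\mathcal R$ denotes the product of all stages, it follows that

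$$
|\langle3333|\mathcal R|\Psi\rangle|^2\ge1-\frac{(0.921+0.34)^2}{553}>0.9971. \tag{7}
$$

To prepare $\Psi$, we transfer the condensate from $\phi_0$ to $\phi_3$ with a one-body pulse and apply $\mathcal R^{-1}$. The fidelity is given by Eq. (7). It remains to generate the moves.

*c. Selecting a move.* Let $\sum h_{XY}X^\dagger Y$ be an available interaction. Let $\Delta_{XY}$ be the vector of occupation numbers of $X$ minus that of $Y$. The one-body operation $\exp(i\sum_m\vartheta_mn_m)$ multiplies $X^\dagger Y$ by $\exp(i\Delta_{XY}\cdot\vartheta)$.

Choose one move, or two on disjoint orbitals, with vectors $\Delta_1$ and $\Delta_2$. Average uniformly over all $\vartheta$ that have prescribed values of $\Delta_j\cdot\vartheta$ modulo $2\pi$. A term survives only if its vector has the form $k\Delta_1+l\Delta_2$, with integers $k$ and $l$. This vector has $\ell^1$ norm $4(|k|+|l|)$, whereas every two-body term has norm at most 4. Hence only the diagonal terms and the chosen moves survive.

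The phases of the moves are at our disposal, so each can be brought to the form

$$
\pm i\,|h_{XY}|\,(X^\dagger Y-Y^\dagger X).
$$

If the diagonal terms are removed or are constant, this generates Eq. (4) at the rate $|\dot\theta|=|h_{XY}|$. Mixing the two signs gives any smaller rate.

*d. Protocol A.* Apply Eq. (3), with all $\kappa_k=1$, in the discrete Fourier basis of the orbitals $0,\dots,6$. Put $c_X=\sqrt2$ for two distinct orbitals and $c_X=1$ otherwise. The resulting matrix element is $c_Xc_Y/7$ if the angular momenta of $X$ and $Y$ agree modulo 7, and zero otherwise.

Mix this interaction, with weight $7/8$, with Eq. (3) in the orbital basis, with weight $1/8$. Every diagonal element is now $1/4$, so the diagonal terms give only a global phase. Moves on four orbitals have rate $1/4$, and moves on three have rate $\sqrt2/8$. The slower move sets the length of each stage, which gives

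$$
\begin{aligned}
T_A={}&4\,(0.14+0.10+0.15+0.76)\\
&+4\sqrt2\,(0.41+0.62+0.50+0.44+0.36+0.49)<20.56 .
\end{aligned} \tag{8}
$$

*e. Protocol B.* Reverse the sign of $g$ for half of the time, and simultaneously shift the phases of the chosen moves by $\pi$. This cancels all diagonal terms and leaves the moves unchanged. Every move can then be driven at rate $1/2$:

- For a move on three orbitals, map the doubly occupied one to $\phi_1$ and the other two to $\phi_0$ and $\phi_2$, all at one center. Equation (2) gives $P_{11,20}=1/2$.
- For a move on four orbitals, use Eq. (3) in the basis with components $\tfrac12(1,1,1,1)$, $\tfrac12(1,-1,1,-1)$, $\tfrac12(1,1,-1,-1)$ and $\tfrac12(1,-1,-1,1)$. Each basis vector contributes $1/8$ to the matrix element.

The two moves of a stage, and the orbitals not involved, are placed at separate centers. Adding the largest angle of each stage gives

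$$
T_B=2\times4.05=8.10 . \tag{9}
$$

*f. Protocol C.* After the first pulse, apply a static, rotationally symmetric potential. Angular momentum is conserved, so only orbitals with $m\le12$ occur. The functions $|\phi_m|^2$ are linearly independent, so these orbitals can be given arbitrary energies $\Lambda w_m$. We choose the $w_m$ to be linearly independent over the rationals.

In the interaction picture, the term $X^\dagger Y$ oscillates at the frequency $\nu_{XY}=\Lambda\,\Delta_{XY}\cdot w$. To drive one move, set

$$
g(\tau)=\pm\,\mathrm{sgn}\,\sin(\nu_{XY}\tau).
$$

This square wave has zero mean and contains only odd harmonics. By rational independence and the norm argument of paragraph c, no other term is resonant. The averaged Hamiltonian $\bar H$ therefore generates the move at the rate $2P_{XY}/\pi$.

Let $H$ be the exact Hamiltonian in this picture. On the finite-dimensional sector in question, $S(\tau)=\int^\tau(H-\bar H)$ is $O(1/\Lambda)$. One integration by parts bounds the difference of the two propagators by

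$$
\big[1+(\|H\|+\|\bar H\|)T\big]\max_\tau\|S(\tau)\|,
$$

which vanishes as $\Lambda\to\infty$. We place the origin of time at the end of the protocol, where the potential is switched off. The change of picture then affects only the phase of the initial Fock state. Running all thirteen moves in succession takes

$$
T_C=\frac\pi2\sum\frac{\theta}{P_{XY}}<24.35 . \tag{10}
$$

Equations (7)–(10) leave a margin in both fidelity and time. Potentials of finite strength therefore attain the values stated at the beginning of this section.

## IV. Limits of the protocol

*a. A lower bound on the time.* Consider any one-body Hamiltonian and any coupling with $|g(\tau)|\le1$. Let $\phi(\tau)$ be the orbital that evolves from $\phi_0$ under the one-body Hamiltonian alone. Let $\Pi_j$ project atom $j$ onto $\phi(\tau)$, and write $q=\langle\Pi_j\rangle=\cos^2\alpha$. Initially $\alpha=0$. Only the interaction changes $q$:

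$$
N\dot q=g\sum_{j<k}\big\langle i[P_{jk},\Pi_j+\Pi_k]\big\rangle .
$$

The standard deviation of $P_{jk}$ is at most $1/2$, and that of $\Pi_j+\Pi_k$ is at most $2\sqrt{q(1-q)}$. The uncertainty relation thus gives $|\dot q|\le(N-1)\sqrt{q(1-q)}$, or

$$
|\dot\alpha|\le\frac{N-1}{2}. \tag{11}
$$

For $N=4$, the one-body density matrix of $\Psi$ is diagonal. By Table I, its eigenvalues are

$$
(257,\,264,\,303,\,446,\,447,\,330,\,165)/553 .
$$

For every orbital, the angle between $\Psi$ and the range of $\Pi_1$ is therefore at least $\arccos\sqrt{447/2212}>1.104$. A state with $F\ge0.99$ lies within the angle $\arcsin0.1<0.101$ of $\Psi$. Hence $\alpha(T)>1$, and Eq. (11) gives $T>2/3$.

The minimal time $T_*$ for $F\ge0.99$ and $|g|\le1$ consequently satisfies

$$
2/3\le T_*\le8.1 . \tag{12}
$$

For two atoms the bound is sharp. The Laughlin state $(|11\rangle-|20\rangle)/\sqrt2$ has $q\le1/2$, so exact preparation needs $T\ge\pi/2$. One move of angle $\pi/4$ at rate $1/2$ attains this time.

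*b. Miscalibrated coupling.* In the averaged dynamics, a relative error $\epsilon$ in $g$ multiplies every angle by $1+\epsilon$. The largest values of $f\theta$ in the ten stages sum to less than 8, so the state changes by at most $8|\epsilon|$. The component orthogonal to the target then has norm at most $0.054+8|\epsilon|$. Thus $F>0.99$ is guaranteed for $|\epsilon|\le0.005$. This tolerance is much narrower than that of the adiabatic ramp [6].

*c. Strength of the potentials.* The averaging requires potentials that are strong compared with the interaction, and we have not minimized their strength. At $g=1$, one should expect them to mix Landau levels. Our times are results for the projected model (1), and we do not claim that they can be reached in the laboratory at $g=1$.

Equation (1) is invariant under $g\to sg$, $V\to sV$, $\tau\to\tau/s$. At sufficiently weak coupling, all potentials and switching rates are therefore small compared with the cyclotron scale, which is the usual condition for the projection. Our times and that of Ref. [6] all scale as $1/g$, so their ratios are unchanged in this regime.

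## V. Larger atom numbers

We now prove the following statement. *At constant $g=1$, every state of $N$ bosons in $d$ orbitals can be prepared from the condensate, with arbitrarily small error, in a time $O(n\log^2n)$, where $n=N+d$.* The implied constant does not depend on the state or on the error. The Laughlin state has $d=2N-1$.

Universality of Kerr interactions with linear optics is a familiar idea [15]; the point here is the bound on the time. We use empty auxiliary orbitals, but no additional atoms. Trading time for exponentially many auxiliary degrees of freedom is an idea known from quantum circuits [16].

*a. Elementary operations.* Four operations follow from Eq. (3).

**(i) Kerr phases.** Arbitrary phases $\exp[-i\sum_k\kappa_k\binom{n_k}2]$ take a time at most $2\pi$, because each $\kappa_k$ matters only modulo $2\pi$.

**(ii) Cross-Kerr phases.** Average Eq. (3) in the basis $(a\pm e^{i\vartheta}b)/\sqrt2$ over $\vartheta$. The result is

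$$
n_an_b+\tfrac12\binom{n_a}2+\tfrac12\binom{n_b}2 .
$$

Disjoint pairs of modes can be treated in parallel, and the last two terms can be undone at the end by (i). Suppose that each mode has at most $D$ partners and that $0\le\kappa_{ab}\le\kappa$. A greedy edge coloring then implements $\exp(-i\sum\kappa_{ab}n_an_b)$ in a time at most $2D\kappa+2\pi$.

**(iii) Superpositions of two condensates.** As in Ref. [17], we use the identity

$$
i^{\,k}(-1)^{\binom k2}=e^{i\pi/4}\,\frac{1-i(-1)^k}{\sqrt2}.
$$

Take $k$ to be the occupation of $(a-b)/\sqrt2$, so that $(-1)^k$ exchanges the two modes. A time $\pi$ then gives a $\pi/2$ rotation about the $x$ axis on the span of $|K,0\rangle$ and $|0,K\rangle$, for any $K\ge1$. Rotations about $z$ are one-body phases. Any unitary on this span therefore takes a time $2\pi$.

**(iv) Moving one atom.** The correlated hopping $b^\dagger(n_b-1)a+\text{h.c.}$, known from photon blockade [18], couples $|K,0\rangle$ and $|K-1,1\rangle$ with strength $\sqrt K$. It couples neither state to any other.

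Introduce the spin $J_+=b^\dagger a$, $J_z=(n_b-n_a)/2$. At total occupation $K$, the hopping equals $\{J_x,J_z\}+(K-3)J_x$. Up to a constant, Eq. (3) supplies $J_{\mathbf e}^2$ for any axis $\mathbf e$. For $\mathbf e=(\hat x+\hat z)/\sqrt2$,

$$
2J_{\mathbf e}^2+J_y^2=\mathbf J^2+\{J_x,J_z\}.
$$

One third of the hopping is thus available, and the transfer takes a time at most $3\pi/2$.

Transposition in the Fock basis maps available Hamiltonians to available Hamiltonians, and reverses the order of a sequence of operations. It is therefore enough to show how to convert an arbitrary state, namely the complex conjugate of the target, into a condensate.

*b. Routing the atoms.* A *cell* consists of $d$ data modes, one pool mode and one spare mode. The state starts in the data modes of one cell. Between steps it will be a superposition of branches. In each branch all $N$ atoms occupy the same cell, and different branches occupy different cells.

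Operations on different cells run in parallel and can be chosen independently. The total time is therefore that of the slowest branch.

The basic step reads one bit of the number $N_S$ of atoms in a set $S$ of data modes. Suppose that, in a given branch, the pool holds a known number $K$ of atoms and $r=N_S\bmod2^k$ is known. The next bit is

$$
\beta=\frac{N_S-r}{2^k}\bmod2 .
$$

We take a fresh cell and move all atoms into it exactly when $\beta=1$. Let $N_-$ count the atoms in the $d$ antisymmetric combinations of corresponding data modes of the two cells. The operator $(-1)^{N_-}$ exchanges the data of the two cells, as in the optical Fredkin gate [19].

If $K=0$, apply

$$
\exp\big[-i\pi2^{-k}(\tilde N_S-r)N_-\big],
$$

where $\tilde N_S$ counts the set $S$ in both cells. On the branch this equals $(-1)^{\beta N_-}$. Its exponent is quadratic in the occupations of the $2d$ symmetric and antisymmetric modes. By (i) and (ii), it takes a time $O(d)$.

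If $K\ge1$, let $n'$ be the occupation of the fresh pool, and proceed in four steps:

1. Use (iii) to put the two pools in the state $(|K,0\rangle+|0,K\rangle)/\sqrt2$.
2. Apply $\exp[-i\pi2^{-k}n'(N_S-r)/K]$. This multiplies the second term by $(-1)^\beta$.
3. Apply the Hadamard transformation through (iii). The $K$ atoms are now in the fresh pool exactly when $\beta=1$.
4. Apply $\exp(-i\pi n'N_-/K)$. This moves the data along with them.

Steps 2 and 4 each involve at most $d$ cross-Kerr angles, none larger than $\pi/K$. In both cases, reading one bit takes a time

$$
O\!\left(1+\frac{d}{\max(1,K)}\right). \tag{13}
$$

*c. Total time.* Arrange the data modes as the leaves of a balanced binary tree of depth $D=\lceil\log_2d\rceil$. Traverse it depth first, skipping empty subtrees.

At a node whose occupation $\nu$ is known, read the occupation of its left subtree, starting with the least significant bit. This needs $\lceil\log_2(\nu+1)\rceil\le\nu$ bits. At a leaf, the occupation is known. Transfer its atoms one at a time to the pool through the spare mode, using (iv) twice per atom. All transfers together take a time $O(N)$.

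Suppose that the $j$th bit is read while the pool holds $K$ atoms. The completed subtrees contained only these $K$ atoms, so they account for at most $KD$ bits. The nodes on the current path account for at most $D\ell$ bits, where $\ell=\lceil\log_2(N+1)\rceil$. Hence $K\ge j/D-\ell$. At most $ND$ bits are read in total, and Eq. (13) sums to

$$
O\!\left(\sum_{j=1}^{ND}\Big[1+\frac{d}{\max(1,\,j/D-\ell)}\Big]\right)=O(ND+dD\ell)=O(n\log^2n). \tag{14}
$$

Each branch now corresponds to one Fock configuration of the original state, and all $N$ atoms sit in its pool. There are at most $\binom{N+d-1}{N}\le2^n$ branches, and their amplitudes are known.

Group the pools in pairs, and use (iii) to merge each pair into a single condensate. After at most $n$ such rounds, lasting $2\pi$ each, one condensate remains. A one-body operation returns it to $\phi_0$.

The construction uses finitely many modes and operations. By Sec. II, its error can therefore be made arbitrarily small with an arbitrarily small increase in time. This proves the statement.

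## VI. Conclusions

With unrestricted scalar potentials, the four-atom Laughlin state can be prepared with fidelity above 0.997 in 20.6 trapping periods at constant $g=1$. Reversing the sign of the coupling reduces the time to 8.2 periods. These times are shorter than the 605 periods of Ref. [6] by factors of 29 and 73, and the second is within a factor of 13 of the optimum.

For larger systems, the minimal time grows at most as $N\log^2N$. No energy gap enters the argument, so the same bound holds for Moore–Read states, quasihole states, and any other state on $O(N)$ orbitals.

The price is stronger control. The four-atom protocols need large potentials and an accurately known coupling. The general construction uses exponentially many auxiliary orbitals, so it bounds the duration of the preparation and not its complexity. It remains open how much of the speedup survives when the potentials are restricted to a fraction of $\hbar\omega$ at $g\approx1$. Protocol C, with one static trap and one modulated parameter, is the natural starting point for that question.

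## Appendix A: Comparison to earlier protocols

The table collects four-atom results, with times in trapping periods.

| Work | Resources | Time | Fidelity |
|---|---|---|---|
| Ref. [5] | one component, rotating quadrupole, $g\approx0.63$ | 6450 | 0.97 |
| Ref. [6] | one component, rotating quadrupole, $g=1$ | 605 (484 in a shortened run) | 0.99 |
| Ref. [7] | one component, resonant stirring | two Gaussian pulses of widths $82.5/g$ and $87/g$ | above 0.98 |
| Ref. [8] | two components, reservoir condensate | 95 | 0.99 |
| Ref. [9] | four components, optimized Raman ramp | threshold below $17/g$ | consistent with 1 |
| Protocol A | one component, $g=1$ | 20.6 | above 0.997 |
| Protocol B | one component, $g=\pm1$ | 8.2 | above 0.997 |
| Protocol C | one component, static trap, $g=\pm1$ | 24.4 | above 0.997 |

All three of our protocols are faster than the earlier single-component schemes and the reservoir scheme. The earlier works use weaker potentials than we do.

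Protocols A and C do not improve on the four-component scheme of Ref. [9]. Protocol B takes less than half of the 17 periods covered by that optimization. The threshold itself is reported there graphically, and we make no sharper comparison.

The calculations of Refs. [9] and [8] stop at four and eight atoms, respectively. The bound of Sec. V holds for every atom number.
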